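\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[Perfectness of $\alpha$-Green kernels]{Perfectness of $\alpha$-Green kernels beyond the range of the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g_D^\alpha$ be the Green kernel which the Riesz kernel $|x-y|^{\alpha-n}$, $0<\alpha<n$, induces on an open set $D\subset\Rn$. Fuglede and Zorii proved that it is perfect when $\alpha\le2$. For larger $\alpha$ it may change sign. We show that $g_D^\alpha$ is perfect for every $D$ if and only if $\alpha<3$. In this range the energy of a positive measure relative to $|g_D^\alpha|$ is at most a constant, independent of $D$, times its energy relative to $g_D^\alpha$. For every $\alpha$, a Hardy inequality with a capacitary weight is sufficient for perfectness, and for $\alpha<5$ it is also necessary. In particular, the Green kernels of all orders $0<\alpha<n$ are perfect on bounded Lipschitz domains. The proofs rest on sweeping relative to truncated Riesz kernels.
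\end{abstract}
\maketitle

\section{Introduction}

A kernel is {\it perfect\/} in the sense of Fuglede \cite{Fu} if it is strictly positive definite, the cone of positive measures of finite energy is complete in the energy norm, and norm convergence in that cone implies vague convergence. The Riesz kernel $|x-y|^{\alpha-n}$ on $\Rn$ is perfect for all $0<\alpha<n$, by work of Cartan \cite{Ca} and Deny \cite{De}. Fuglede and Zorii \cite[Theorem~4.11]{FZ} proved the same for the $\alpha$-Green kernel $g=g_D^\alpha$ of an arbitrary domain $D\subset\Rn$, $n\ge3$, provided that $\alpha\le2$. Their argument depends on the domination principle and on the positivity of swept measures, and the subsequent theory \cite{Z1,Z2} keeps the restriction $\alpha\le2$.

The kernel itself exists for all $0<\alpha<n$. Up to a constant factor it is the Dirichlet Green function of $(-\Delta)^{\alpha/2}$. However, positivity can be lost as soon as $\alpha$ passes $2$, see \cite{AJS}. The energy of a positive measure may then be small through cancellation, and a strong Cauchy sequence may tend to a measure whose energy integral does not converge. In smooth bounded domains the negative part of the biharmonic Green function is controlled by the pointwise estimates of Grunau, Robert and Sweers \cite{GRS}, but these depend on the regularity of the boundary.

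Our aim is to find the exact range of the Fuglede--Zorii theorem. We prove in Theorem~\ref{main} that {\it $g_D^\alpha$ is perfect for every open set $D$ if and only if $\alpha<3$.} For $\alpha<3$ we obtain
\[
\iint|g_D^\alpha(x,y)|\,d\mu(x)\,d\mu(y)\le C(n,\alpha)\iint g_D^\alpha(x,y)\,d\mu(x)\,d\mu(y)
\]
for every positive measure $\mu$ of finite energy, while for each $\alpha\in[3,n)$ perfectness fails on some bounded domain. In $\mathbb R^3$ the theorem thus extends to all Riesz kernels.

We also consider individual open sets. With $c_\alpha$ denoting Riesz capacity, put
\begin{equation}\label{V}
\theta(x,r):=\frac{c_\alpha\bigl(\overline B(x,r)\setminus D\bigr)}{r^{n-\alpha}},\qquad
V(x):=\int_0^\infty\theta(x,r)^2\,\frac{dr}{r^{1+\alpha}}.
\end{equation}
For every $\alpha$, the Hardy inequality with weight $V$ implies that $g$ is perfect. For $\alpha<5$, and so for the biharmonic kernel, the converse holds as well (Theorem~\ref{criterion}). It follows that $g$ is perfect for all $0<\alpha<n$ if $D$ is convex or a bounded Lipschitz domain. The converse breaks down at $\alpha=5$, and for $\alpha\ge5$ we do not obtain a geometric description of the sets $D$ with perfect kernel.

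Hardy inequalities of this kind have been studied recently. Following the solution of a problem of Maz'ya in \cite{CX}, Hara proved the inequality with weight $V$ for $\alpha=2$, see \cite[Theorem~2.1]{Ha}. Chen, Frank, Xiao, Yang, Yuan and Zhang \cite{CF} showed that the related inequality with a capacitary distance holds on all open sets exactly when $\alpha<3$. This is also the range in which $u\mapsto|u|$ is bounded on $H^{\alpha/2}$, see \cite{BM}. Our Section~\ref{s-hardy} and our counterexample are close to \cite{CF}. The principal new step is the passage from a Hardy inequality to an estimate of the absolute value of the Green kernel.

Section~\ref{s2} defines $g$ and reduces perfectness to the energy inequality displayed above. In Section~\ref{s3} we use the capacities of the complement of $D$ to construct an almost orthogonal system of positive functions vanishing off $D$, and we prove the Hardy inequalities that we need. Section~\ref{s4} is the core of the argument. There $g$ is written as a superposition of kernels of rank one, whose factors are then majorized by the positive system. The main theorems, and the existence of equilibrium measures, are deduced in Section~\ref{s5}.

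\section{Basic notions}\label{s2}

Throughout, $0<\alpha<n$, $s:=\alpha/2$, $\kappa(x):=|x|^{\alpha-n}$, $D\subset\Rn$ is open and nonempty, and $A:=\Rn\setminus D$. We write $\langle x\rangle:=(1+|x|^2)^{1/2}$, while $\langle\tau,f\rangle$ is the value of a distribution $\tau$ at $f$. Constants implied by $\lesssim$ and $\asymp$ depend only on $n$ and $\alpha$ unless otherwise stated.

\subsection{Distributions of finite energy. The $\alpha$-Green kernel}
Let $\cH\subset L^{2n/(n-\alpha)}$ be the completion of $C_0^\infty(\Rn)$ in the norm
\[
\|u\|^2:=(2\pi)^{-n}\int|\widehat u|^2/\widehat\kappa\,d\xi=\mathrm{const}\int|\xi|^\alpha|\widehat u|^2\,d\xi,
\]
and let $\cH_D$ be the closure of $C_0^\infty(D)$ in $\cH$. It contains every element of $\cH$ with compact support in $D$. The inhomogeneous Sobolev spaces on $\Rn$ are denoted by $H^{\pm s}$. Multiplication by a function in $C_0^\infty(\Rn)$ maps $\cH$ continuously into $H^s$ and preserves $\cH_D$.

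The dual $\cH'$ is Deny's space of distributions of finite energy. It contains the measures of finite Riesz energy, and its inner product $\kappa(\cdot,\cdot)$ extends their mutual energy \cite{De}, \cite[Chapter~VI]{L}. Its norm is written $\|\cdot\|_\kappa$. The annihilator of $\cH_D$ is the space $\cH_A'$ of all $\tau\in\cH'$ supported by $A$. We denote by $\|\cdot\|_*$ the norm in the dual of $\cH_D$, which is a Hilbert space of distributions on $D$.

For $y\in D$ choose a smooth function $\kappa^y$ equal to $\kappa(\cdot-y)$ outside a compact subset of $D$. Then $\kappa^y\in\cH$, and there is a unique $\varepsilon_y^A\in\cH_A'$ such that
\[
\kappa(\varepsilon_y^A,\tau)=\langle\tau,\kappa^y\rangle\quad\text{for all }\tau\in\cH_A'.
\]
It is independent of the choice of $\kappa^y$. It depends continuously on $y$, since locally the $\kappa^y$ can be taken to be translates of one function. The {\it $\alpha$-Green kernel\/} is
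\[
g(x,y):=\kappa(x-y)-(\kappa*\varepsilon_y^A)(x)=\kappa(x-y)-\kappa(\varepsilon_x^A,\varepsilon_y^A),\qquad x,y\in D.
\]
It is symmetric, and it differs from $\kappa(x-y)$ by a finite continuous function.\footnote{For $\alpha\le2$ this is the kernel of \cite{FZ}. Indeed, the swept Dirac measure then has finite energy, and its potential equals $\kappa^y$ quasi everywhere on $A$. The difference belongs to $\cH_D$ by spectral synthesis \cite{De}, so the swept measure is $\varepsilon_y^A$.}

\subsection{Perfectness}
We write $g(\mu,\nu)$ and $|g|(\mu,\nu)$ for the integrals of $g$ and $|g|$ against $\mu\otimes\nu$, and we identify a function $\varphi$ with the measure $\varphi\,dx$. A signed Radon measure $\mu$ on $D$ has {\it finite energy}, $\mu\in\cE_g$, if $g$ is integrable with respect to $\mu\otimes\mu$, that is, $|g|(|\mu|,|\mu|)<\infty$. The positive measures in $\cE_g$ form the set $\cE_g^+$.

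\begin{lemma}\label{compact}
A measure $\mu$ with compact support in $D$ belongs to $\cE_g$ if and only if it has finite Riesz energy. In that case
\[
g(\mu,\mu)=\min_{\tau\in\cH_A'}\|\mu-\tau\|_\kappa^2=\|\mu\|_*^2.
\]
\end{lemma}

\begin{proof}
The first assertion holds because $g-\kappa$ is locally bounded. The function $\kappa*\mu-\int\kappa^y\,d\mu(y)$ belongs to $\cH$ and has compact support in $D$, so it is annihilated by $\cH_A'$. Hence $\mu^A:=\int\varepsilon_y^A\,d\mu(y)$ is the orthogonal projection of $\mu$ onto $\cH_A'$. Since $g(\mu,\mu)=\|\mu\|_\kappa^2-\|\mu^A\|_\kappa^2$, the first equality follows. The second is duality.
\end{proof}

\begin{definition}
The kernel $g$ is {\it perfect\/} if $\cE_g$ is a linear space with the (strictly positive definite) inner product $g(\cdot,\cdot)$, the cone $\cE_g^+$ is complete in the resulting {\it strong\/} topology, and strong convergence in $\cE_g^+$ implies vague convergence.
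\end{definition}

For positive kernels this is the notion used in \cite{Fu,FZ}.

\begin{lemma}\label{reduction}
The kernel $g$ is perfect if and only if there is a constant $C$ such that
\begin{equation}\label{abs}
|g|(\mu,\mu)\le C\,g(\mu,\mu)
\end{equation}
for all positive $\mu\in C_0^\infty(D)$. In that case \eqref{abs} holds for all $\mu\in\cE_g^+$, and $g(\mu,\mu)=\|\mu\|_*^2$ for all $\mu\in\cE_g$.
\end{lemma}

\begin{proof}
Assume \eqref{abs}. The functional $|g|(\mu,\mu)$ is vaguely lower semicontinuous on positive measures, and the regularizations of a measure of finite Riesz energy converge in $\cH'$. Thus \eqref{abs} extends to compactly supported $\mu\in\cE_g^+$.

For arbitrary $\mu\in\cE_g^+$, its restrictions to an exhausting sequence of compact sets are Cauchy in $\|\cdot\|_*$, by Lemma~\ref{compact} and dominated convergence. They therefore converge to $\mu$ in that norm. Passing to the limit gives $g(\mu,\mu)=\|\mu\|_*^2$, the inequality \eqref{abs}, and $2|g|(\mu,\nu)\le C\|\mu+\nu\|_*^2$ for $\mu,\nu\in\cE_g^+$. Consequently $\cE_g$ is a linear space, embedded isometrically in the dual of $\cH_D$.

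A strong Cauchy sequence $(\mu_i)$ in $\cE_g^+$ converges in this dual to a positive distribution, that is, to a measure $\mu\ge0$. By positivity the convergence is also vague. Finally $|g|(\mu,\mu)\le C\liminf\|\mu_i\|_*^2<\infty$, so $g$ is perfect.

If \eqref{abs} fails for every $C$, choose positive $\mu_i\in C_0^\infty(D)$ with $\|\mu_i\|_*\le2^{-i}$ and $|g|(\mu_i,\mu_i)\ge i$. The partial sums of $\sum\mu_i$ form a strong Cauchy sequence whose vague limit is not in $\cE_g$.
\end{proof}

\begin{remark}
If $g$ is perfect and $\lambda\in\cE_g$, the functional $g(\lambda,\cdot)$ is represented by an element of $\cH_D$, hence by a norm limit of test functions. It is therefore vaguely continuous on the unit ball of $\cE_g^+$. This is {\it consistency\/} as defined in \cite{FZ}.
\end{remark}

\subsection{Dyadic expansions}
Let $\cD_k$ be the family of closed dyadic cubes of side $2^{-k}$, $k\in\mathbb Z$. A cube $R$ has side $\ell_R$, centre $x_R$ and concentric dilates $\lambda R$, and $\gamma_R:=\ell_R^{n-\alpha}$. {\it In formulas involving dyadic cubes $Q$ and $R$, the letters $j$ and $k$ denote their respective generations.} We fix functions $\phi_R\in C_0^\infty$, translates and dilates of one function, such that $0\le\phi_R\le1$, $\phi_R=1$ on $3R$, and $\phi_R$ is supported in the interior of $5R$. With $m:=n+2$, put
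\[
|f|_R:=\gamma_R^{1/2}\sum_{l=0}^m\ell_R^l\max_R|\nabla^lf|,\qquad |f|_k^2:=\sum_{R\in\cD_k}|f|_R^2.
\]
The dilations $f\mapsto2^{i(n/2-s)}f(2^i\,\cdot)$ preserve the norm of $\cH$ and permute these seminorms. This is what we mean by scaling.

\begin{lemma}\label{expansion}
Let $h_k\in C^m(\Rn)$ and $\sum_k|h_k|_k^2<\infty$. Then $u=\sum_kh_k$ converges in $\cH$. If $u_k:=\sum_{i<k}h_i$ and $s<l\le m$, then
\[
\|u\|^2+\sum_R\Bigl(\ell_R^{-\alpha}\|u-u_k\|_{L^2(R)}^2+\gamma_R\ell_R^{2l}\max_R|\nabla^lu_k|^2\Bigr)\lesssim\sum_k|h_k|_k^2.
\]
If $h_k=0$ for $k<0$, then $\|u\|$ may be replaced by $\|u\|_{H^s}$. Conversely, the Littlewood--Paley expansion of any $u\in\cH$ satisfies $\sum_k|h_k|_k^2\lesssim\|u\|^2$.
\end{lemma}

Here the Littlewood--Paley expansion is given by $\widehat u_k=\Phi(2^{-k}\xi)\widehat u$, for a fixed real even $\Phi\in C_0^\infty$ equal to $1$ near $0$.

\begin{proof}
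We have $2^{k(s-l)}\|\nabla^lh_k\|_2\le|h_k|_k$ for $0\le l\le m$. Since $0<s<m$, the Cauchy--Schwarz inequality gives
\[
|\xi|^\alpha\Bigl|\sum_k\widehat h_k\Bigr|^2\lesssim\sum_k2^{k\alpha}\bigl(1+|2^{-k}\xi|^{2m}\bigr)|\widehat h_k|^2.
\]
This proves the convergence and the bounds for $\|u\|$ and $\|u\|_{H^s}$. The other terms are estimated by Young's inequality for sequences, since
\begin{align*}
2^{ks}\|h_i\|_2&\le2^{-(i-k)s}|h_i|_i&&(i\ge k),\\
\sum_{R\in\cD_k}\gamma_R\ell_R^{2l}\max_R|\nabla^lh_i|^2&\le2^{-2(k-i)(l-s)}|h_i|_i^2&&(i<k).
\end{align*}
If the spectrum of $f$ lies in $\{|\xi|\lesssim2^k\}$, then $|f|_k\lesssim2^{ks}\|f\|_2$ by Sobolev's inequality on each cube. This proves the converse.
\end{proof}

We shall also use the Remez inequality \cite{BG}: for a polynomial $p$ of degree at most $q$, a cube $Q$ and a set $E\subset Q$ of positive measure,
\begin{equation}\label{remez}
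\max_Q|p|\le\bigl(4n|Q|/|E|\bigr)^q\sup_E|p|.
\end{equation}

\section{Capacity density of the complement}\label{s3}

For a compact set $F$ of diameter at most $3\sqrt n$, it is known that
\begin{equation}\label{AP}
\inf\bigl\{\|\chi\|_{H^s}^2:\ \chi\in C_0^\infty(\Rn),\ \chi=1\text{ near }F\bigr\}\asymp c_\alpha(F);
\end{equation}
see \cite[Corollary~3.3.4, Proposition~5.1.4]{AH}. If $c_\alpha(A)=0$, it follows that $\cH_A'=\{0\}$, $g=\kappa$ and $V=0$, so that \eqref{abs} and the Hardy inequalities below are trivial. In Sections~\ref{s3} and~\ref{s4} we therefore assume that $c_\alpha(A)>0$.

\subsection{Dyadic capacities}
A {\it flow\/} in a dyadic cube $Q$ is a function $\nu\ge0$ on its dyadic subcubes which is additive over children, equals $1$ at $Q$, and vanishes at cubes disjoint from $A$. Put
\[
1/c_Q:=\inf_\nu\sum_{R\subset Q}\nu(R)^2/\gamma_R,\qquad\theta_Q:=c_Q/\gamma_Q,
\]
with $c_Q=0$ if there is no flow. Flows induce precisely the probability measures on $A\cap Q$, and the sum above is comparable to the Riesz energy of the induced measure \cite[Theorem~3.1]{PP}. Hence $c_Q\asymp c_\alpha(A\cap Q)$.

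Optimizing the masses given to the children $Q'$ of $Q$ yields $1/c_Q=1/\gamma_Q+1/\sum c_{Q'}$. Since $\sum c_{Q'}\le\sum\gamma_{Q'}=2^\alpha\gamma_Q$, we obtain
\begin{equation}\label{recursion}
c_Q=(1-\theta_Q)\sum_{Q'}c_{Q'},\qquad1-\theta_Q\ge2^{-n-1}.
\end{equation}
For $R\subset Q$ let $\pi_{QR}:=\prod_{R\subsetneq S\subset Q}(1-\theta_S)$. If $c_Q>0$, then $\nu_Q(R):=\pi_{QR}c_R/c_Q$ is a flow, by \eqref{recursion}.

\begin{lemma}\label{tree}
For every dyadic cube $Q$,
\[
\sum_{R\subset Q}\pi_{QR}^{3/2}\theta_Rc_R\le2c_Q,\qquad
\lim_{k\to\infty}\sum_{R\in\cD_k,\,R\subset Q}\pi_{QR}^2c_R=0.
\]
\end{lemma}

\begin{proof}
We may assume that $c_Q>0$. For $p>1$ let $X_k:=\sum\pi_{QR}^pc_R$, summed over $R\in\cD_k$, $R\subset Q$. Then $X_j=c_Q$, and by \eqref{recursion}
\[
X_k-X_{k+1}=\sum\pi_{QR}^p\bigl(1-(1-\theta_R)^{p-1}\bigr)c_R.
\]
Taking $p=3/2$ and summing over $k$ gives the first assertion. For $p=2$ we get $c_Q-\lim X_k=c_Q^2\sum_{R\subset Q}\nu_Q(R)^2/\gamma_R\ge c_Q$, which is the second.
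\end{proof}

Next we smooth the densities. With $N:=4n+4$, put
\[
\vartheta_k(x):=\sum_{R\in\cD_k}\theta_R\langle2^k(x-x_R)\rangle^{-N},\qquad
\vartheta_R:=\vartheta_k(x_R),\qquad T_{j,k}:=\sum_{j\le i<k}\vartheta_i.
\]
For $1\le l\le m$ the definition gives
\begin{equation}\label{slow}
\begin{gathered}
0<\vartheta_k\lesssim1,\qquad\vartheta_k(y)\lesssim\langle2^k(x-y)\rangle^N\vartheta_k(x),\\
|\nabla^l\vartheta_k|\lesssim2^{kl}\vartheta_k,\qquad|\nabla^lT_{j,k}|\lesssim2^{kl}.
\end{gathered}
\end{equation}
Thus over distances $\lesssim2^{-k}$ the function $\vartheta_k$ changes by a bounded factor, and $T_{j,k}$ by a bounded amount. Comparison with $\int_0^\infty e^{-\eta t}\,dt$ shows that
\begin{equation}\label{ray}
\sum_{j\le k}\vartheta_j(x)e^{-\eta T_{j,k}(x)}\lesssim1/\eta\qquad(0<\eta\le1).
\end{equation}
For $r\ge2^{-k}$ the ball $\overline B(x,r)$ contains $\lesssim(2^kr)^n$ cubes $R\in\cD_k$, and each has $\theta_R\lesssim(2^kr)^n\theta(x,r)$. Therefore
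\[
\vartheta_k(x)\lesssim\int_{2^{-k}}^\infty(2^kr)^{-2n}\theta(x,r)\,\frac{dr}r.
\]
As $\theta(x,r)$ is bounded and vanishes for $r<\operatorname{dist}(x,A)$, the series $\sum_{k\ge0}\vartheta_k$ converges locally uniformly in $D$. The Cauchy--Schwarz inequality also gives
\begin{equation}\label{V-compare}
\sum_R\vartheta_R^2\ell_R^{-\alpha}1_R\lesssim V\lesssim\sum_R\theta_R^2\ell_R^{-\alpha}1_{3R},
\end{equation}
where the second inequality uses the subadditivity of $c_\alpha$.

\begin{lemma}\label{distance}
For $f\in C_0^\infty(\Rn)$ and $k\in\mathbb Z$,
\[
\inf_{f'\in C_0^\infty(D)}\|f-f'\|^2\lesssim\sum_{R\in\cD_k}\vartheta_R|f|_R^2.
\]
For $k=0$ the same holds in the norm of $H^s$.
\end{lemma}

\begin{proof}
By scaling let $k=0$. Write $f=\sum_{R\in\cD_0}f_R$ by means of a periodic smooth partition of unity, with $f_R$ supported in $3R$. By \eqref{AP} there is $\chi_R\in C_0^\infty$, equal to $1$ near $A\cap3R$, with $\|\chi_R\|_{H^s}^2\lesssim\vartheta_R$. Then $f':=\sum f_R(1-\chi_R)\in C_0^\infty(D)$. Bounded overlap and interpolation between $L^2$ and $H^m$ give
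\[
\Bigl\|\sum_Rf_R\chi_R\Bigr\|_{H^s}^2\lesssim\sum_R\|f_R\|_{C^m}^2\|\chi_R\|_{H^s}^2,
\]
and the lemma follows from \eqref{slow}.
\end{proof}

\begin{lemma}\label{carleson}
There is $M=M(n,\alpha)\ge1$ such that, for every dyadic cube $Q$,
\[
\sum_{R\subset Q}\vartheta_R^2\gamma_Re^{-MT_{j,k}(x_R)}\lesssim\vartheta_Q\gamma_Q,\qquad
\lim_{k\to\infty}\sum_{R\in\cD_k,\,R\subset Q}\vartheta_R\gamma_Re^{-MT_{j,k}(x_R)}=0.
\]
\end{lemma}

\begin{proof}
Let $R,R'\in\cD_k$, $R\subset Q$, $R'\subset Q'\in\cD_j$, and put
\[
\delta:=\langle2^k(x_R-x_{R'})\rangle\gtrsim\delta_{Q'}:=\langle2^j(x_Q-x_{Q'})\rangle.
\]
Consider the ancestors $S\in\cD_i$ of $R'$, $j\le i<k$. If $2^{k-i}\ge\delta$, then $\theta_S\lesssim\vartheta_i(x_R)$. There are at most $\log_2\delta$ other values of $i$. Hence \eqref{recursion} gives, for a suitable $M$,
\[
e^{-MT_{j,k}(x_R)}\le\delta^{2n+2}\pi_{Q'R'}^2.
\]
Now $\vartheta_R=\sum_{R'}\theta_{R'}\delta^{-N}$, so $\vartheta_R^2\lesssim\sum_{R'}\theta_{R'}^2\delta^{-2N+n+1}$. It follows that
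\[
\vartheta_R^2\gamma_Re^{-MT_{j,k}(x_R)}\lesssim\sum_{R'\in\cD_k}\delta^{-N-n-1}\pi_{Q'R'}^2\theta_{R'}c_{R'}.
\]
Since $\sum_{R\in\cD_k}\delta^{-n-1}\lesssim1$, Lemma~\ref{tree} bounds the first sum in the statement by a multiple of $\sum_{Q'}\delta_{Q'}^{-N}c_{Q'}=\vartheta_Q\gamma_Q$. In the same way the second sum is at most a multiple of
\[
\sum_{Q'\in\cD_j}\delta_{Q'}^{-n-1}\sum_{R'\in\cD_k,\,R'\subset Q'}\pi_{Q'R'}^2c_{R'}.
\]
The inner sums are at most $\gamma_Q$ and tend to $0$, so dominated convergence applies.
\end{proof}

\subsection{A system of positive functions in $\cH_D$}
Define
\[
\zeta_{j,k}:=e^{-MT_{j,k}},\qquad\zeta_j:=\lim_{k\to\infty}\zeta_{j,k},\qquad v_Q:=\gamma_Q^{-1/2}\phi_Q\zeta_j.
\]
On $D$ the functions $\zeta_j$ are continuous, and they tend to $1$ as $j\to\infty$. For $R\subset Q$ put $b_{QR}:=\vartheta_R(\gamma_R/\gamma_Q)^{1/2}\zeta_{j,k}(x_R)$. As $M\ge1$, Lemma~\ref{carleson} gives
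\begin{equation}\label{b}
\sum_{R\subset Q}e^{T_{j,k}(x_R)}b_{QR}^2\lesssim\vartheta_Q.
\end{equation}

\begin{lemma}\label{cutoff}
If $f\in C_0^\infty(\Rn)$, then $f\zeta_{j,k}\to f\zeta_j$ in $\cH$, and $f\zeta_j\in\cH_D$. For $R\subset Q$,
\begin{equation}\label{increments}
\vartheta_R|f\zeta_{j,k}|_R+|f(\zeta_{j,k+1}-\zeta_{j,k})|_R\lesssim b_{QR}|f|_Q.
\end{equation}
\end{lemma}

\begin{proof}
We have $|f|_R\le(\gamma_R/\gamma_Q)^{1/2}|f|_Q$ and $\zeta_{j,k+1}-\zeta_{j,k}=\zeta_{j,k}(e^{-M\vartheta_k}-1)$. So \eqref{increments} follows from \eqref{slow} and Leibniz's rule. The convergence follows from \eqref{b} and Lemma~\ref{expansion}. By Lemma~\ref{distance}, the squared distance from $f\zeta_{j,k}$ to $\cH_D$ is $\lesssim\sum_{R\in\cD_k}\vartheta_R|f\zeta_{j,k}|_R^2$. This tends to $0$ by \eqref{increments} and Lemma~\ref{carleson}.
\end{proof}

\begin{corollary}\label{bessel}
For every $\mu\in C_0^\infty(D)$ we have $\sum_Q\bigl(\int v_Q\,d\mu\bigr)^2\lesssim g(\mu,\mu)$.
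\end{corollary}

\begin{proof}
By duality and Lemma~\ref{compact}, it suffices to show that $\|v\|^2\lesssim\sum t_Q^2$ for every finite sum $v=\sum t_Qv_Q$. Write $v=\sum_jf_j\zeta_j$, where $\sum_j|f_j|_j^2\lesssim\sum t_Q^2$. Then $v=\sum_kh_k$ with
\[
h_k:=f_k+\sum_{j\le k}f_j(\zeta_{j,k+1}-\zeta_{j,k}).
\]
By \eqref{increments}, the Cauchy--Schwarz inequality and \eqref{ray},
\[
|h_k|_R^2\lesssim|f_k|_R^2+\sum_{Q\supset R}\vartheta_Q^{-1}e^{T_{j,k}(x_R)}b_{QR}^2|f_j|_Q^2.
\]
Sum over $R$, and apply \eqref{b} and Lemma~\ref{expansion}.
\end{proof}

\subsection{The Hardy inequality}\label{s-hardy}
With $V$ as in \eqref{V}, we say that $D$ {\it admits the Hardy inequality\/} if, for some $\Lambda<\infty$,
\begin{equation}\label{H}
\int_DVu^2\,dx\le\Lambda\|u\|^2\quad\text{for all }u\in C_0^\infty(D).
\end{equation}
By Fatou's lemma the inequality then holds on $\cH_D$.

\begin{theorem}\label{hardy}
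Let $u\in\cH_D\cap L^2$. If $\alpha<3$, or if $\alpha<5$ and $u\ge0$, then $\int_DVu^2\,dx\lesssim\|u\|^2$.
\end{theorem}

For $\alpha=2$ this is due to Hara \cite{Ha}. For $\alpha<3$, the use of tree capacities, with a separate treatment of the cubes where a function is far from constant, appears in the proof of \cite[Theorem~1.1]{CF}.

\begin{proof}
Put $q=1$ in the first case and $q=2$ in the second, so that $\alpha<2q+1$. Let $u=\sum h_k$ be the Littlewood--Paley expansion. We first show that
\begin{equation}\label{minimum}
\sum_Q\theta_Q^2\gamma_Q\min_Q|u_j|^2\lesssim\|u\|^2.
\end{equation}
The map $u\mapsto u_j$ is continuous from $\cH$ to $L^\infty$, so for this purpose we may take $u\in C_0^\infty(D)$. Then $u_j=-\sum_{k\ge j}h_k$ uniformly on $A$. If $c_Q>0$, averaging with respect to the flow $\nu_Q$ gives $\min_Q|u_j|\le\sum_{R\subset Q}\nu_Q(R)\gamma_R^{-1/2}|h_k|_R$. By the Cauchy--Schwarz inequality and Lemma~\ref{tree},
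\[
\theta_Q^2\gamma_Q\min_Q|u_j|^2\le\frac1{\gamma_Q}\Bigl(\sum_{R\subset Q}\pi_{QR}c_R\gamma_R^{-1/2}|h_k|_R\Bigr)^2\le2\theta_Q\sum_{R\subset Q}\pi_{QR}^{1/2}|h_k|_R^2.
\]
As in \eqref{ray}, $\sum_{Q\supset R}\theta_Q\pi_{QR}^{1/2}\lesssim1$. This proves \eqref{minimum}.

To pass from the minimum to the maximum, put
\[
\Delta_R(f):=\gamma_R^{1/2}\bigl(\max_R|f|-2\min_R|f|\bigr)^+.
\]
We claim that there are $i_0\in\mathbb N$ and $C$, depending only on $n,\alpha$, such that every polynomial $p$ of degree at most $q$ satisfies
\begin{equation}\label{contraction}
\Bigl(\sum_{R\in\cD_{j+i_0},\,R\subset Q}\Delta_R(p)^2\Bigr)^{1/2}\le\frac12\Delta_Q(p)+C(q-1)\ell_Q^{-s}\|p^-\|_{L^2(3Q)}.
\end{equation}
Normalize so that $\ell_Q=\max_Q|p|=1$, and let $t:=2^{-i_0}$. If $q=2$ and $p<-t^2$ somewhere on $3Q$, then $\|p^-\|_{L^2(3Q)}$ has a positive lower bound depending on $t$. In this case \eqref{contraction} holds once $C$ is large in terms of $t$.

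If $q=2$ and $p+t^2\ge0$ on $3Q$, Taylor's formula gives $|\nabla p|^2\lesssim|p|+t^2$ on $Q$. If $q=1$, then $|\nabla p|\lesssim1$. Now $\Delta_R(p)>0$ implies $\max_R|p|\lesssim t\max_R|\nabla p|$, hence in both cases $\max_R|p|\lesssim t^q$. By \eqref{remez} there are $\lesssim t^{1-n}$ such cubes, and so $\sum_R\Delta_R(p)^2\lesssim t^{2q+1-\alpha}$. If there is at least one such cube and $t$ is small, then $\Delta_Q(p)\ge1/2$. Choosing $t$ small enough proves \eqref{contraction}.

Let $p_Q$ be the Taylor polynomial of degree $q$ of $u_j$ at $x_Q$, and put
\[
r_Q:=\gamma_Q^{1/2}\bigl(\max_{3Q}|u_j-p_Q|+\max_Q|u_{j+i_0}-u_j|\bigr)+\ell_Q^{-s}\|u-u_j\|_{L^2(3Q)}.
\]
Lemma~\ref{expansion} with $l=q+1$ gives $\sum r_Q^2\lesssim\|u\|^2$. If $u\ge0$, then $p_Q^-\le|u-p_Q|$. Moreover, $|\Delta_R(f)-\Delta_R(f')|\le3\gamma_R^{1/2}\max_R|f-f'|$. Thus \eqref{contraction} shows that the numbers $B_j:=(\sum_{Q\in\cD_j}\Delta_Q(u_j)^2)^{1/2}$ satisfy
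\[
B_{j+i_0}\le\frac12B_j+C'\Bigl(\sum_{Q\in\cD_j}r_Q^2\Bigr)^{1/2}.
\]
The sums $\sum_{j\le J}B_j^2$ are finite, because $B_j\lesssim2^{js}\|u\|_2$. Taking $\ell^2$ norms over $j\le J$ and letting $J\to\infty$, we obtain $\sum B_j^2\lesssim\|u\|^2$. Finally, comparison with $p_Q$ gives
\[
\ell_Q^{-s}\|u\|_{L^2(3Q)}\lesssim\gamma_Q^{1/2}\min_Q|u_j|+\Delta_Q(u_j)+r_Q.
\]
The theorem follows from \eqref{V-compare}, \eqref{minimum} and $\theta_Q\le1$.
\end{proof}

\section{Sweeping relative to truncated Riesz kernels}\label{s4}

\subsection{Integral representation of $g$}
We start from a finite range decomposition of $\kappa$, of the type discussed in \cite{BGM}. Fix a radial $\psi\in C_0^\infty(B(0,1/2))$, $\psi\ge0$, $\psi\ne0$, and put
\[
K_j(x):=\int_0^{2^{-j}}t^{\alpha-n}(\psi*\psi)(x/t)\,\frac{dt}t,\qquad
\widehat K_j(\xi)=\int_0^{2^{-j}}t^\alpha\widehat\psi(t\xi)^2\,\frac{dt}t.
\]
By homogeneity we can normalize $\psi$ so that $K_j\uparrow\kappa$ and $\widehat K_j\uparrow\widehat\kappa$ as $j\to-\infty$. The kernel $K_j$ is supported in $\overline B(0,2^{-j})$. Furthermore $\widehat K_0\asymp\langle\xi\rangle^{-\alpha}$, and every derivative of $\widehat K_0$ is $O(\langle\xi\rangle^{-\alpha})$. Convolution with $K_j$, also denoted by $K_j$, is thus an isomorphism of $H^{-s}$ onto $H^s$. With $\psi_{z,t}(x):=t^{s-n/2}\psi((x-z)/t)$ and $\Omega_j:=\Rn\times(2^{-j-1},2^{-j}]$ we have
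\begin{equation}\label{slice}
(K_j-K_{j+1})(x-y)=\int_{\Omega_j}\psi_{z,t}(x)\psi_{z,t}(y)\,\frac{dz\,dt}{t^{n+1}}.
\end{equation}

Let $H_D^s\subset\cH_D$ be the closure of $C_0^\infty(D)$ in $H^s$. Its annihilator $H_A^{-s}$ consists of the elements of $H^{-s}$ supported by $A$. Let $P_j$ be the orthogonal projection of $H^s$ onto $H_D^s$ for the inner product $\langle K_j^{-1}u,v\rangle$. Then
\[
P_jf=f-K_j\sigma\quad\text{for a unique }\sigma\in H_A^{-s},
\]
which we call the {\it swept distribution\/} of $f$ at generation $j$. If $f$ is smooth, then $P_jf$ is smooth in $D$.

\begin{lemma}\label{representation}
For $\varphi,\varphi'\in C_0^\infty(D)$,
\[
g(\varphi',\varphi)=\sum_{j\in\mathbb Z}\int_{\Omega_j}\langle\varphi',P_j\psi_{z,t}\rangle\langle\varphi,P_{j+1}\psi_{z,t}\rangle\,\frac{dz\,dt}{t^{n+1}}.
\]
\end{lemma}

\begin{proof}
Let $G_j:=P_jK_j=K_jP_j^*$, where the star denotes the transpose. All the projections have the same range, so $P_iP_j=P_j$ for all $i,j$. Hence
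\[
P_j(K_j-K_{j+1})P_{j+1}^*=K_j(P_{j+1}P_j)^*-P_jP_{j+1}K_{j+1}=G_j-G_{j+1}.
\]
By \eqref{slice} the series therefore telescopes. As $j\to+\infty$, we have $0\le\langle\varphi,G_j\varphi\rangle\le\langle\varphi,K_j\varphi\rangle\to0$. As $j\to-\infty$, we have $\langle K_j^{-1}u,u\rangle\downarrow\|u\|^2$ for $u\in C_0^\infty(D)$, and so
\[
\langle\varphi,G_j\varphi\rangle=\sup_{u\in C_0^\infty(D)}\bigl(2\langle\varphi,u\rangle-\langle K_j^{-1}u,u\rangle\bigr)\ \uparrow\ \|\varphi\|_*^2=g(\varphi,\varphi).
\]
Polarization completes the proof.
\end{proof}

\subsection{Properties of the swept distribution. I}
For a dyadic cube $R$ let $\cB_R$ be the set of smooth functions $f$ supported in $3R$ with $|f|_k\le1$. Fix $Q_0\in\cD_0$ and $f\in\cB_{Q_0}$, and write $u:=P_0f=f-K_0\sigma$. For $k\ge0$ put
\[
U_k:=u+K_k\sigma=f-(K_0-K_k)\sigma.
\]
These functions are smooth, $U_0=f$, and $U_k\to u$ in $H^s$. At each point of $D$ we have $U_k=u$ for large $k$. For dyadic cubes $R,S$ of side at most $1$, define
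\begin{gather*}
\sigma_R:=\sup_{\varphi\in\cB_R}|\langle\sigma,\varphi\rangle|,\qquad a_R:=|U_k|_R,\qquad\beta_R:=(\sigma_R^2+\vartheta_R^2a_R^2)^{1/2},\\
e_S:=\sum_{R\subset S}\sigma_R^2,\qquad E_S:=\sum_{R\subset S}\beta_R^2.
\end{gather*}
We write $S'\sim S$ if $S'\subset5S$ and $\ell_{S'}=\ell_S$, and $R\prec\lambda S$ if $R\subset\lambda S$ and $\ell_R\le\ell_S$.

The kernel $K_k-K_{k+1}$ is supported in $\overline B(0,2^{-k})$, and its derivatives of order $l$ are $O(2^{k(n-\alpha+l)})$. Hence
\begin{equation}\label{step}
|U_{k+1}-U_k|_R\lesssim\sigma_R.
\end{equation}
For $R\subset S$ the number $\sigma_R$ is unchanged if $\sigma$ is replaced by $\phi_S\sigma$. The dual form of Lemma~\ref{expansion} therefore gives
\begin{equation}\label{e}
e_S\lesssim\|\phi_S\sigma\|_{H^{-s}}^2\qquad(S\in\cD_0).
\end{equation}

\begin{lemma}\label{decay}
For every polynomial $p$ we have $\|p(\cdot-x_{Q_0})\sigma\|_{H^{-s}}^2\le C(p,n,\alpha)\vartheta_{Q_0}$. In particular,
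\[
e_S\lesssim\langle x_S-x_{Q_0}\rangle^{-4N}\vartheta_{Q_0}\qquad(S\in\cD_0).
\]
\end{lemma}

\begin{proof}
We conjugate by exponentials, as in \cite{CT}, using complex scalars in this proof. For $a\in\Rn$, multiplication by $\chi_a(x):=e^{ia\cdot(x-x_{Q_0})}$ preserves $H_A^{-s}$. Therefore $\chi_a\sigma\in H_A^{-s}$ solves
\[
\langle\overline\tau,K^a(\chi_a\sigma)\rangle=\langle\overline\tau,\chi_af\rangle\quad\text{for all }\tau\in H_A^{-s},
\]
where $K^a$ has the symbol $\widehat K_0(\xi-a)$. For $|a|\le1$ the forms on the left are uniformly coercive on $H_A^{-s}$. They depend smoothly on $a$ in norm, with bounds independent of $A$, and so do the inverses of the corresponding operators. By Lemma~\ref{distance}, the functional on the right and each of its $a$-derivatives have norm $O(\vartheta_{Q_0}^{1/2})$ on $H_A^{-s}$. Differentiating the solution at $a=0$ proves the first assertion. For the second, take $p(x)=\langle x\rangle^{2N}$ and use \eqref{e}.
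\end{proof}

The next lemma is an inequality of Caccioppoli type.

\begin{lemma}\label{cacc}
If $\ell_S\le1$, then
\[
e_S\lesssim\sum_{S'\sim S}\vartheta_{S'}a_{S'}^2+\sum_{R\prec7S}(\ell_R/\ell_S)^2\sigma_R^2.
\]
\end{lemma}

\begin{proof}
Let $S\in\cD_j$. We shall use only that $U_j$ is smooth, $\sigma\in H_A^{-s}$ and $u=U_j-K_j\sigma\in H_D^s$. By scaling we may therefore assume that $j=0$. Let $\chi:=\phi_S$. Since $\langle\sigma,\chi^2u\rangle=0$,
\[
\|\chi\sigma\|_{H^{-s}}^2\asymp\langle\chi\sigma,K_0(\chi\sigma)\rangle=\langle\chi\sigma,\chi U_0\rangle+\langle\chi\sigma,K_0(\chi\sigma)-\chi K_0\sigma\rangle.
\]
As $\chi\sigma$ annihilates $C_0^\infty(D)$, Lemma~\ref{distance} bounds the first term on the right by a multiple of $\|\chi\sigma\|_{H^{-s}}(\sum_{S'\sim S}\vartheta_{S'}a_{S'}^2)^{1/2}$. Next, $K_0(\chi\sigma)-\chi K_0\sigma=\sum_{k\ge0}h_k$, where
\[
h_k(x):=\bigl\langle\sigma,(K_k-K_{k+1})(x-\cdot)\,(\chi(\cdot)-\chi(x))\bigr\rangle.
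\]
The function $h_k$ is supported in the interior of $7S$. Compared with \eqref{step}, the difference of the values of $\chi$ gains a factor $2^{-k}$, so that $|h_k|_R\lesssim\ell_R\sigma_R$. By Lemma~\ref{expansion},
\[
\|K_0(\chi\sigma)-\chi K_0\sigma\|_{H^s}^2\lesssim\sum_{R\prec7S}\ell_R^2\sigma_R^2.
\]
These estimates bound $\|\chi\sigma\|_{H^{-s}}$, and \eqref{e} finishes the proof.
\end{proof}

\subsection{Properties of the swept distribution. II}
In this subsection we assume the Hardy inequality \eqref{H}, and constants may also depend on $\Lambda$.

\begin{lemma}\label{local}
If $\ell_S\le1$, then $E_S\lesssim\sum_{S'\sim S}(e_{S'}+\vartheta_{S'}a_{S'}^2)$.
\end{lemma}

\begin{proof}
Let $S\in\cD_j$ and $\chi:=\phi_S$, and denote the sum on the right by $Y$. By Lemma~\ref{cutoff}, the function $w:=\chi u-\chi U_j\zeta_j$ belongs to $\cH_D$ and is the limit of
\[
w_k:=\chi U_k-\chi U_j\zeta_{j,k}\qquad(k\ge j).
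\]
Here $w_j=0$, and $\sum_{k\ge j}|w_{k+1}-w_k|_k^2\lesssim Y$ by \eqref{step}, \eqref{increments} and \eqref{b}. Taylor's formula and the equivalence of norms on polynomials give
\[
|w_k|_R\lesssim\ell_R^{-s}\|w\|_{L^2(R)}+\ell_R^{-s}\|w-w_k\|_{L^2(R)}+\gamma_R^{1/2}\ell_R^m\max_R|\nabla^mw_k|.
\]
Since $w=0$ a.e.\ on $A$, it follows from \eqref{V-compare}, Lemma~\ref{expansion} and \eqref{H} that
\[
\sum_{R\subset S}\vartheta_R^2|w_k|_R^2\lesssim\int_DVw^2\,dx+Y\lesssim Y.
\]
Also $\sum_{R\subset S}\vartheta_R^2|\chi U_j\zeta_{j,k}|_R^2\lesssim\vartheta_Sa_S^2$, by \eqref{increments} and \eqref{b}. As $U_k=w_k+\chi U_j\zeta_{j,k}$ near $S$, the lemma follows.
\end{proof}

We can now majorize the functions $P_jf$ by the positive system $(v_R)$. For $0<\eta\le1$ and $\ell_R\le\ell_Q$ put
\[
\omega_{QR}:=\langle2^j(x_R-x_Q)\rangle^{N+n+1}e^{\eta T_{j,k}(x_R)}.
\]
By \eqref{slow} and \eqref{ray}, for every $R$,
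\begin{equation}\label{schur}
\sum_{Q:\,\ell_Q\ge\ell_R}\frac{\vartheta_Q}{\omega_{QR}}\lesssim\sum_{j\le k}\vartheta_j(x_R)e^{-\eta T_{j,k}(x_R)}\lesssim\frac1\eta.
\end{equation}

\begin{theorem}\label{majorant}
There is $\eta=\eta(n,\alpha,\Lambda)>0$ with the following property. For every dyadic cube $Q$ and every $f\in\cB_Q$ there are numbers $\beta_R\ge0$, $\ell_R\le\ell_Q$, such that
\[
|P_jf|\lesssim v_Q+\sum_R\beta_Rv_R\quad\text{on }D,\qquad\sum_R\omega_{QR}\beta_R^2\lesssim\vartheta_Q.
\]
\end{theorem}

\begin{proof}
By scaling let $Q=Q_0\in\cD_0$, and take $\beta_R$ as defined above. All cubes in this proof have side at most $1$. On $D$ we have $u=\lim\zeta_kU_k$ and $\zeta_{k+1}=e^{M\vartheta_k}\zeta_k$. Summing the differences of the sequence $\zeta_kU_k$ gives
\[
|u|\lesssim\zeta_0|f|+\sum_{k\ge0}\zeta_k\bigl(|U_{k+1}-U_k|+\vartheta_k|U_k|\bigr).
\]
In view of \eqref{step}, this is the first assertion.

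For the second, combine Lemmas~\ref{local} and~\ref{cacc} and multiply by $\vartheta_S\lesssim1$. Neighbouring cubes have comparable densities, so
\begin{equation}\label{key}
\vartheta_SE_S\lesssim\sum_{R\prec11S}(\ell_R/\ell_S)^2\beta_R^2.
\end{equation}
For $L>1$ put $F(t):=\min\{L,e^{\eta t}\}$ and
\[
\omega_R:=\langle x_R-x_Q\rangle^{N+n+1}F(T_{0,k}(x_R)),\qquad Z:=\sum_R\omega_R\beta_R^2.
\]
The constants below do not depend on $L$ or $\eta$. Since $U_0=f$ is supported in $3Q$, Lemmas~\ref{local} and~\ref{decay} give
\begin{equation}\label{top}
\sum_{S\in\cD_0}\omega_SE_S\lesssim\vartheta_Q.
\end{equation}
In particular $Z\lesssim L\vartheta_Q<\infty$.

Let $S_i\in\cD_i$, $0\le i\le k$, be the cubes containing $R$. We have $F(T_{0,i+1})-F(T_{0,i})\lesssim\eta\vartheta_iF(T_{0,i})$. Summing this at $x_R$ and using \eqref{slow}, we obtain
\[
\omega_R\lesssim\omega_{S_0}+\eta\sum_{0\le i<k}\vartheta_{S_i}\omega_{S_i}.
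\]
By \eqref{slow} we also have $\omega_S\lesssim\omega_R$ whenever $R\prec11S$. For given $R$ there are boundedly many such $S$ in each generation. Thus \eqref{top} and \eqref{key} yield
\[
Z\lesssim\sum_{S\in\cD_0}\omega_SE_S+\eta\sum_S\omega_S\vartheta_SE_S\lesssim\vartheta_Q+\eta Z.
\]
For small $\eta$ this implies $Z\lesssim\vartheta_Q$. It remains to let $L\to\infty$.
\end{proof}

\section{Perfectness of $g=g_D^\alpha$}\label{s5}

\subsection{A criterion for a given open set}

\begin{theorem}\label{criterion}
Let $0<\alpha<n$ and let $D\subset\Rn$ be open. Consider the following assertions.
\begin{itemize}
\item[\rm(i)] $D$ admits the Hardy inequality \eqref{H}.
\item[\rm(ii)] The kernel $g_D^\alpha$ is perfect.
\item[\rm(iii)] There is $C_1$ such that for every $u\in C_0^\infty(D)$ some $v\in\cH_D$ satisfies $v\ge|u|$ a.e.\ and $\|v\|\le C_1\|u\|$.
\end{itemize}
Then {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}. Under {\rm(i)}, inequality \eqref{abs} holds with $C=C(n,\alpha,\Lambda)$. If $\alpha<5$, the three assertions are equivalent.
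\end{theorem}

\begin{proof}
Assume (i). As noted in Section~\ref{s3}, we may suppose that $c_\alpha(A)>0$. For a positive $\mu\in C_0^\infty(D)$ put
\[
m_R:=\int v_R\,d\mu,\qquad I_Q:=\sup_{f\in\cB_Q}\int|P_jf|\,d\mu.
\]
Theorem~\ref{majorant} and the Cauchy--Schwarz inequality give
\[
I_Q^2\lesssim m_Q^2+\sum_{R:\,\ell_R\le\ell_Q}\frac{\vartheta_Q}{\omega_{QR}}\,m_R^2.
\]
By \eqref{schur} and Corollary~\ref{bessel}, $\sum I_Q^2\lesssim\sum m_R^2\lesssim g(\mu,\mu)$, with constants depending only on $n,\alpha,\Lambda$. Consider the positive kernel
\[
\Gamma(x,y):=\sum_j\int_{\Omega_j}|P_j\psi_{z,t}(x)|\,|P_{j+1}\psi_{z,t}(y)|\,\frac{dz\,dt}{t^{n+1}}.
\]
If $(z,t)\in\Omega_j$ and $z$ lies in a cube $S$ of generation $j$ or $j+1$, then $\psi_{z,t}$ is a bounded multiple of an element of $\cB_S$. Hence
\[
\Gamma(\mu,\mu)\lesssim\sum_QI_Q^2\lesssim g(\mu,\mu).
\]
In particular $\Gamma$ is locally integrable on $D\times D$, and Lemma~\ref{representation} shows that $|g|\le\Gamma$ almost everywhere. This proves \eqref{abs}, and (ii) follows from Lemma~\ref{reduction}.

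Assume (ii), and let $0\ne u\in C_0^\infty(D)$. For positive $\varphi\in C_0^\infty(D)$, Lemma~\ref{compact} and \eqref{abs} give
\[
\int|u|\varphi\,dx\le\|u\|\,\|\varphi\operatorname{sgn}u\|_*\le\|u\|\,|g|(\varphi,\varphi)^{1/2}\le C^{1/2}\|u\|\,\|\varphi\|_*.
\]
The convex set of those $\varphi$ for which $\int|u|\varphi\,dx=1$ thus has distance at least $(C^{1/2}\|u\|)^{-1}$ from the origin in the dual of $\cH_D$. By separation, there is $v\in\cH_D$ with $\|v\|\le C^{1/2}\|u\|$ and $\int v\varphi\,dx\ge1$ on that set. By homogeneity and continuity, $\int v\varphi\,dx\ge\int|u|\varphi\,dx$ for all positive $\varphi\in C_0^\infty(D)$. Since $v=0$ a.e.\ on $A$, this is (iii).

Finally assume (iii) and $\alpha<5$. Given $u$ and its majorant $v$, choose a cube $R$ such that $3R$ contains the support of $u$. Then $|u|\le\phi_Rv\in\cH_D\cap L^2$, and $\|\phi_Rv\|\lesssim\|v\|$ by scaling. Theorem~\ref{hardy}, applied to $\phi_Rv$, gives (i).
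\end{proof}

\begin{corollary}
Suppose that $|A\cap B(y,r)|\ge cr^n$ for some $c>0$ and all $y\in\partial D$, $r>0$. Then $g_D^\alpha$ is perfect for every $0<\alpha<n$. This applies to convex domains and to bounded Lipschitz domains.
\end{corollary}

\begin{proof}
We may assume that $A\ne\varnothing$. With $d(x):=\operatorname{dist}(x,A)$ we have $V\lesssim d^{-\alpha}$. Each $x\in D$ lies in a cube $R$ with $d(x)\le\ell_R<2d(x)$, and then $|A\cap5R|\ge c\ell_R^n$. Take the Littlewood--Paley expansion of $u\in C_0^\infty(D)$, and let $p_R$ be the Taylor polynomial of degree $m-1$ of $u_k$ at $x_R$. Since $u=0$ on $A$, \eqref{remez} gives $\|u\|_{L^2(5R)}\lesssim\|u-p_R\|_{L^2(5R)}$ for these cubes, with a constant depending also on $c$. By Lemma~\ref{expansion},
\[
\int_DVu^2\,dx\lesssim\sum_R\ell_R^{-\alpha}\|u-p_R\|_{L^2(5R)}^2\lesssim\|u\|^2.\qedhere
\]
\end{proof}

\begin{remark}
The implication (ii)$\Rightarrow$(i) fails for $\alpha=5<n$. Let $A=\{x_n=0\}$. The elements of $H_A^{-s}$ have Fourier transforms of the form $F_0(\xi')+\xi_nF_1(\xi')$, where $\xi=(\xi',\xi_n)$. They therefore annihilate
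\[
\widetilde v_R:=\gamma_R^{-1/2}\phi_R\,\frac{x_n^2}{\ell_R^2+x_n^2},
\]
so that $\widetilde v_R\in\cH_D$. As $V\asymp|x_n|^{-5}$, assertion (i) is false.

Now let $f=\psi_{z,t}$, $1/2\le t\le2$. Its swept distribution at generation $0$ vanishes unless $|z_n|\le1$. Sweeping commutes with translations along $A$. Hence Lemma~\ref{decay}, applied to the tangential derivatives of $f$, shows that after a translation the corresponding $F_0,F_1$ lie in a bounded set of Schwartz functions. Since $\widehat K_0$ and its derivatives are $O(\langle\xi\rangle^{-5})$, the function $P_0f$ is of class $C^2$ and decreases rapidly together with its first two derivatives. It vanishes with its gradient on $A$, so
\[
|P_0f|\lesssim\sum_{R\in\cD_0}\langle x_R-z\rangle^{-n-1}\widetilde v_R.
\]
Scaling and the dual form of Lemma~\ref{expansion} give $\Gamma(\mu,\mu)\lesssim\sum_R(\int\widetilde v_R\,d\mu)^2\lesssim g(\mu,\mu)$, and (ii) follows as above. We do not know whether (iii) implies (ii) for $\alpha\ge5$.
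\end{remark}

\subsection{The exact range of $\alpha$}

\begin{theorem}\label{main}
Let $0<\alpha<n$.
\begin{itemize}
\item[\rm(a)] If $\alpha<3$, then $g_D^\alpha$ is perfect for every open set $D\subset\Rn$, and
\[
|g_D^\alpha|(\mu,\mu)\le C(n,\alpha)\,g_D^\alpha(\mu,\mu)\quad\text{for all }\mu\in\cE_g^+.
\]
\item[\rm(b)] If $\alpha\ge3$, there is a bounded domain $D\subset\Rn$ for which $g_D^\alpha$ is not perfect.
\end{itemize}
\end{theorem}

For $\alpha\le2$ and domains in $\Rn$, $n\ge3$, part (a) is \cite[Theorem~4.11]{FZ}. The type of set and the function $u$ used for (b) are those which show in \cite[Theorem~1.2]{CF} that the Hardy inequality can fail.

\begin{proof}
Part (a) follows from Theorems~\ref{hardy} and~\ref{criterion} and Lemma~\ref{reduction}.

For (b), put $d:=n-\alpha+2\le n-1$. Let $F\subset[0,1]^{n-1}\times\{0\}$ be the product of $n-1$ copies of a self-similar Cantor set of dimension $d/(n-1)$; for $\alpha=3$ take the whole cube. Its natural probability measure $\nu$ satisfies $\nu(B(x,r))\lesssim r^d$, and for $k\ge0$ the $2^{-k}$-neighbourhood of $F$ meets $\lesssim2^{kd}$ cubes of $\cD_k$. The set $D:=B(0,4n)\setminus F$ is a bounded domain.

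Let $u\in C_0^\infty(B(0,4n))$ be equal to $x_n$ on $B(0,2n)$. We claim that $u\in\cH_D$. Choose smooth $\chi_k$ equal to $1$ near $F$ and supported in its $2^{-k}$-neighbourhood, with $|\nabla^l\chi_k|\lesssim2^{kl}$ for $l\le m$. Then $|x_n\chi_k|_k^2\lesssim2^{k(d-n+\alpha-2)}=1$. By Lemma~\ref{expansion}, the functions
\[
u-\frac1J\sum_{k=1}^Jx_n\chi_k\in C_0^\infty(D)
\]
are at distance $O(J^{-1/2})$ from $u$, which proves the claim.

Let $\nu_t$ be the translate of $\nu$ by $(0,\dots,0,t)$, and put
\[
\lambda_J:=\sum_{k=1}^J2^k\nu_{2^{-k}},\qquad\mu_J:=\sum_{k=1}^J2^k(\nu_{2^{-k}}+\nu_{-2^{-k}}).
\]
Since $d>n-\alpha$, the measure $\nu$ has finite Riesz energy. Thus $\nu\in\cH_A'$ and $\lambda_J,\mu_J\in\cE_g^+$. As $\lambda_J\le\mu_J$ and $\int u\,d\lambda_J=J$, Lemma~\ref{compact} gives
\begin{equation}\label{large}
|g|(\mu_J,\mu_J)\ge g(\lambda_J,\lambda_J)\ge J^2/\|u\|^2.
\end{equation}
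On the other hand, the Fourier transform of $\mu_J-(\sum_{k=1}^J2^{k+1})\nu$ has modulus
\[
|\widehat\nu(\xi)|\sum_{k=1}^J2^{k+1}\bigl(1-\cos(2^{-k}\xi_n)\bigr)\lesssim|\widehat\nu(\xi)|\min\{|\xi|,2^J\}.
\]
Moreover,
\[
\int_{|\xi|\le r}|\widehat\nu|^2\,d\xi\lesssim r^n\iint e^{-r^2|x-y|^2}\,d\nu(x)\,d\nu(y)\lesssim r^{n-d}=r^{\alpha-2}.
\]
Integrating against $|\xi|^{-\alpha}$ over dyadic shells and applying Lemma~\ref{compact}, we find
\[
g(\mu_J,\mu_J)\lesssim1+\sum_{i\ge0}\min\{1,4^{J-i}\}\lesssim J.
\]
In view of \eqref{large} and Lemma~\ref{reduction}, $g$ is not perfect.
\end{proof}

\subsection{$\alpha$-Green equilibrium measure}
For a relatively closed set $F\subset D$, let $1/c_g(F)$ be the infimum of $g(\mu,\mu)$ over the probability measures $\mu\in\cE_g^+$ carried by $F$. The next result extends the existence assertion of \cite[Theorem~4.12]{FZ}. As $g$ need not be positive, we have to exclude loss of mass directly.

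\begin{corollary}
Let $g$ be perfect, as it is whenever $\alpha<3$, and let $0<c_g(F)<\infty$. Then the infimum is attained by a unique measure $\mu$. The equilibrium measure $c_g(F)\mu$ has both total mass and energy equal to $c_g(F)$.
\end{corollary}

\begin{proof}
By the parallelogram law a minimizing sequence $(\mu_i)$ is strongly Cauchy. It converges strongly and vaguely to some $\mu\in\cE_g^+$ carried by $F$, with $\mu(D)\le1$ and energy $1/c_g(F)$. Let $\chi\in C_0^\infty(D)$, $0\le\chi\le1$. The definition of capacity gives
\[
1-\int\chi\,d\mu_i\le c_g(F)^{1/2}\|(1-\chi)\mu_i\|_*.
\]
Multiplication by $\chi$ is continuous for $\|\cdot\|_*$, so the same inequality holds for $\mu$. As $\chi\uparrow1$, its right-hand side tends to $0$ by dominated convergence, because $|g|(\mu,\mu)<\infty$. Hence $\mu(D)=1$. Uniqueness follows from the parallelogram law.
\end{proof}

\end{document}
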